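\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[letterpaper, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\wv}{\operatorname{wv}}
\newcommand{\scv}{\operatorname{scv}}
\newcommand{\s}{\sigma}

\begin{document}
\title{Writhe Variation of Minimal Knot Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagram of a knot is minimal if no diagram of that knot has fewer crossings. The Perko pair shows that two minimal diagrams of one knot can have writhes that differ by two. In this paper, we prove that there is no bound on this difference. For every $k$, we find infinitely many hyperbolic knots whose minimal diagrams have exactly the writhes $c, c-2, \dots, c-2k$, where $c$ is the crossing number. The proof uses the bracket polynomial and hyperbolic Dehn surgery to locate twist regions in an arbitrary minimal diagram.
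\end{abstract}

\maketitle

\section{Introduction}

The early tabulators of knots believed that all minimal diagrams of a knot have the same writhe. In \cite{Mu2} and \cite{Th2}, this was proved for alternating knots, and in \cite{Th3} for adequate knots. It is false in general, since the two ten-crossing diagrams identified by Perko \cite{Pe} have writhes $8$ and $10$. In \cite{Ito}, Ito measures the failure by the \emph{writhe variation}
\[
\wv(K)=\max \tfrac12\bigl(w(D)-w(D')\bigr),
\]
where $D$ and $D'$ range over the minimal diagrams of $K$. The \emph{Seifert circle variation} $\scv(K)$ is the largest difference between their numbers of Seifert circles. Ito gives upper bounds for both quantities and remarks that little is known about either. As far as we know, it has been open whether they are bounded by a constant.

In this paper, we show that they are not. For every $k\geq 1$, we construct infinitely many hyperbolic knots $K$ such that the set of writhes of minimal diagrams of $K$ is exactly
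\[
\{c(K),\ c(K)-2,\ \dots,\ c(K)-2k\},
\]
where $c(K)$ is the crossing number. In particular, $\wv(K)=k$. These knots also satisfy $\scv(K)\geq 2k$.

It is easy to draw one knot with equal numbers of crossings and very different writhes. A connected sum of copies of Perko's knot will do. The difficulty is to prove that such diagrams are minimal, and the usual tool, adequacy, is unavailable because it forces the writhe to be unique. For links there is no difficulty, as the crossings can be counted in disjoint sublinks. Our plan is to bring that count to bear on knots. We fuse the components of a link along long twist regions, and prove that every minimal diagram of the resulting knot can be turned back into a diagram of essentially the same link by deleting crossings.

In Section 2, we define two diagrams of a single tangle, and use them to build knots $K_n$ and diagrams of $K_n$ with $k+1$ different writhes. In Section 3, we use the bracket polynomial to show that a minimal diagram of $K_n$ consists of a bounded number of twist regions. In Section 4, we use hyperbolic geometry to identify the long twist regions with the ones that we built in. In Section 5, we determine the crossing number of $K_n$ and the writhes of all of its minimal diagrams for $n$ large.

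Our tangle is extracted from Perko's pair. Twist families of diagrams modelled on that pair appear in \cite{JS}. Amphichiral knots of odd crossing number, found in \cite{HTW} and \cite{St}, give further examples with $\wv(K)>0$. The growth rate of the crossing number under twisting was studied in \cite{BM}, where it was determined when the twisted strands are coherently oriented. Here we need the exact value and not only the rate. The use of extreme states of the bracket goes back to \cite{Kau}, \cite{Mu1} and \cite{Th1}, and their relation to the number of twist regions of an alternating diagram appears in \cite{DL}.

\section{Upper bound on crossing number}

We write tangle diagrams as words, read from bottom to top. The letter $\s_i$ is a crossing of the strands in positions $i$ and $i+1$ in which the strand from lower left to upper right is on top. It is a positive crossing when both strands point upward. The letter $\cup_i$ creates two new strands in positions $i$ and $i+1$, joined at a minimum. The letter $\cap_i$ joins the strands in these positions at a maximum. Define two diagrams, each with two endpoints at the bottom and two at the top, by
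\begin{align*}
T_-&=\cup_3\ \s_2^2\,\s_1^2\,\s_2^2\,\s_1\,\s_2^{-1}\ \cap_3,\\
T_+&=\cup_1\ \s_2\,\s_3\ \cup_3\ \s_4\,\s_5\,\s_3^{-1}\s_4^{-1}\s_2\,\s_3\ \cap_4\,\cap_1 .
\end{align*}
Thus $T_-$ is a 3-braid with its third strand closed off on the right.

Each diagram consists of two arcs that run from the bottom to the top and exchange positions. We orient the arcs upward at their ends. Each diagram has eight crossings, seven of which are positive crossings between the two arcs. The remaining one is a self-crossing. In $T_-$, it is $\s_2^{-1}$, and it is negative. In $T_+$, it is the first $\s_3$, and it is positive. Note that the crossings $\s_3^{-1}$ and $\s_4^{-1}$ of $T_+$ are positive because one of their strands points downward. The oriented smoothing of $T_-$ consists of two vertical arcs and one circle. That of $T_+$ consists of two vertical arcs and three circles.

\begin{lemma}\label{tangle}
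The diagrams $T_+$ and $T_-$ represent the same tangle, up to isotopy fixing the endpoints.
\end{lemma}

\begin{proof}
Consider the nine-crossing diagram
\[
T_0=\cup_1\,\cup_5\ \s_2\,\s_3\,\s_4\,\s_3^2\,\s_4\,\s_2\,\s_3\,\s_4^{-1}\ \cap_5\,\cap_1 .
\]
In $T_+$, the arc that starts at $\cap_4$, descends through $\s_4^{-1}$ and $\s_3^{-1}$, and ends at $\cup_3$ is an underpass. In $T_0$, there is an underpass that goes through $\s_4^{-1}$, around $\cap_5$ and $\cup_5$, and then through the first $\s_4$ and the $\s_3$ that follows it. Erasing these underpasses leaves the same six-crossing diagram with the same two loose ends. Hence $T_+$ is isotopic to $T_0$.

The braid relations give $\s_3\s_4\s_3^2=\s_4^2\s_3\s_4$, and therefore
\[
\s_2\s_3\s_4\s_3^2\s_4\s_2\s_3\s_4^{-1}
=\s_4^2\,\s_2\s_3\s_2\,\s_4^2\s_3\s_4^{-1}
=\s_4^2\,\s_3\s_2\s_3\,\s_4^2\s_3\s_4^{-1}.
\]
The last word contains $\s_2$ only once. That crossing is removed, together with $\cup_1$ and $\cap_1$, by a Type I Reidemeister move. After lowering the remaining indices by two, we obtain $T_-$.
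\end{proof}

Call this tangle $T$, and let $G_m$ be the closure of $T\s_1^m$. Equivalently, $G_m$ is the closure of the 3-braid
\begin{equation}\label{braid}
\s_2^2\,\s_1^2\,\s_2^2\,\s_1\,\s_2^{-1}\s_1^m .
\end{equation}
The knot $G_2$ is Perko's knot, although we will not use this. For $m$ odd, $G_m$ is a link of two unknotted components with linking number $(m+7)/2$.

Now fix $k\geq 1$. From here on, all constants may depend on $k$. For $n\geq 0$, let $K_n$ be the closure of the following tangle on $2k+1$ strands:
\begin{equation}\label{knot}
\Bigl(\s_1^{2n+1}\s_2^{2n+1}\cdots\s_{2k}^{2n+1}\Bigr)
\Bigl(T_1\s_1^{2n+1}\,\s_2^{2n}\ T_3\s_3^{2n+1}\,\s_4^{2n}\ \cdots\ T_{2k-1}\s_{2k-1}^{2n+1}\,\s_{2k}^{2n}\Bigr).
\end{equation}
Here $T_j$ is a copy of $T$ placed on the strands in positions $j$ and $j+1$. The first factor permutes the strands cyclically and the second does not permute them, so $K_n$ is a knot. We call the $4k$ displayed powers of the $\s_j$ the \emph{boxes}. They form a first row and a second row, and each row has one $\s_j$-box for every $j$.

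\begin{lemma}\label{upper}
For each $i$ with $0\leq i\leq k$, the knot $K_n$ has a diagram with $8kn+11k$ crossings, exactly $i$ of which are negative, and with $5k+1-2i$ Seifert circles.
\end{lemma}

\begin{proof}
Draw $i$ of the copies of $T$ as $T_-$ and the others as $T_+$. The boxes contain $8kn+3k$ crossings, all positive, and the copies of $T$ contain $8k$. The number of Seifert circles is $(2k+1)+i+3(k-i)$.
\end{proof}

Let $L_n$ be the link obtained by deleting one crossing from each box in the first row. It has $2k+1$ unknotted components, which we number from left to right. For $j$ odd, components $j$ and $j+1$ form the link $G_{4n+1}$, with linking number $2n+4$. For $j$ even, they have linking number $2n$.

\section{Minimal diagrams and the bracket polynomial}

Let $\langle D\rangle$ be the bracket polynomial of a diagram $D$, and put $\delta=-A^2-A^{-2}$. Its skein relation is $\s_i=A\cdot 1+A^{-1}e_i$, where $e_i=\cap_i\cup_i$. Let $c(D)$ be the number of crossings of $D$, and let $s_A(D)$ and $s_B(D)$ be the numbers of circles in the all-$A$ and all-$B$ states. We use the following facts from \cite{Kau}, \cite{Mu1} and \cite{Th1}. The polynomial $(-A^3)^{-w(D)}\langle D\rangle$ is an invariant of the oriented link. Every exponent $d$ that occurs in $\langle D\rangle$ satisfies
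\begin{equation}\label{degrees}
-c(D)-2s_B(D)+2\ \leq\ d\ \leq\ c(D)+2s_A(D)-2 .
\end{equation}
Finally, if $D$ is connected, reduced and alternating, then $\spn\langle D\rangle=4c(D)$.

We first show that the self-crossing in $T$ cannot be avoided.

\begin{lemma}\label{extra}
Let $m$ be odd and positive. Suppose that a two-component link has the same linking number and the same bracket span as $G_m$. Then each of its diagrams has at least $m+8$ crossings.
\end{lemma}

\begin{proof}
In the closure of \eqref{braid}, the all-$A$ state is the closure of $e_2$, so $s_A=2$. The all-$B$ state is the closure of $e_2^2e_1^2e_2^2e_1^{m+1}=\delta^{m+3}e_2e_1$, so $s_B=m+4$. There are $m+8$ crossings, and \eqref{degrees} gives $\spn\langle G_m\rangle\leq 4(m+6)$.

The linking number forces at least $m+7$ crossings. If a diagram has exactly that many, then it consists of two simple closed curves, and all of its crossings are positive. As we travel along either curve, we alternately enter and leave a disk bounded by the other. Since all the signs agree, we pass alternately over and under. So the diagram is alternating. It is connected, and it is reduced because it has no self-crossings. Its span is therefore $4(m+7)$, a contradiction.
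\end{proof}

By a \emph{twist region}, we mean a part of a diagram that looks like $\s_1^m$ with $m\geq 1$ when viewed from a suitable direction. All of its crossings have the same sign, and they are positive exactly when its two strands are coherently oriented.

\begin{thm}\label{bounded}
There is a constant $b$ such that, for every $n\geq 1$, every minimal diagram of $K_n$ has at most $b$ negative crossings, and its crossings can be partitioned into at most $b$ twist regions. Moreover, $c(K_n)\to\infty$.
\end{thm}

\begin{proof}
Let $t=4k$ be the number of boxes, and let $D_n$ be the diagram of $K_n$ in which every copy of $T$ is drawn as $T_+$. It is obtained from $D_0$ by inserting $2n$ crossings into each box. The skein relation for such a block of crossings is
\[
\delta\,\s_j^{2n}=A^{2n}(\delta\cdot 1-e_j)+A^{-6n}e_j .
\]
Applying it in every box gives
\[
\delta^t\langle D_n\rangle=\sum_{s=0}^{t}A^{2n(t-s)-6ns}P_s,
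\]
where the Laurent polynomials $P_s$ do not depend on $n$. The polynomial $P_t$ is the bracket of the diagram obtained from $D_0$ by inserting $e_j$ into every box. It is not zero, since the bracket of any diagram takes the value $\pm 2^{\mu-1}$ at $A=1$, where $\mu$ is the number of components. Hence the lowest exponent of $\langle D_n\rangle$ is $-6nt+O(1)$. As $w(D_n)=2nt+O(1)$, the lowest exponent of the invariant polynomial of $K_n$ is $-12nt+O(1)$.

Now let $D$ be a minimal diagram of $K_n$, and write $c$, $w$ and $s_B$ for $c(D)$, $w(D)$ and $s_B(D)$. By \eqref{degrees} and Lemma \ref{upper},
\[
3w+c+2s_B\ \geq\ 12nt-O(1),\qquad c\ \leq\ 2nt+O(1).
\]
We always have $w\leq c$, and $s_B\leq c+1$ since $D$ is connected. It follows that
\[
c=2nt+O(1),\qquad c-w=O(1),\qquad c-s_B=O(1).
\]
The first estimate shows that $c(K_n)\to\infty$, and the second bounds the number of negative crossings.

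Let $\Gamma$ be the graph with a vertex for each circle of the all-$B$ state and an edge for each crossing. It is connected. Since $D$ is minimal, it has no nugatory crossing, so $\Gamma$ has no vertex of degree one. Furthermore,
\[
\sum_{v\in\Gamma}(\deg v-2)=2(c-s_B)=O(1).
\]
So $\Gamma$ is either a cycle or a subdivision of a graph with a bounded number of edges.

Consider a state circle of degree two. If its two crossings lay on opposite sides of it, then both would be nugatory. So they lie on the same side, and as $D$ is connected, the other side is a bigon face. Both corners of this bigon are cut off by $B$-smoothings. Thus a path in $\Gamma$ whose interior vertices have degree two corresponds to a twist region of $D$. The edges of $\Gamma$ can be partitioned into a bounded number of such paths, and the result follows.
\end{proof}

\section{Minimal diagrams and hyperbolic geometry}

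A \emph{crossing circle} of a twist region is a small unknot that encircles its two strands. It bounds a \emph{crossing disk}, which meets the knot in two points. Surgery with slope $-1/m$ on the circle adds $2m$ crossings to the region. Let $C_1,\dots,C_{4k}$ be the crossing circles of the boxes in \eqref{knot}, and let $\Delta_1,\dots,\Delta_{4k}$ be their disks. The exterior $M$ of $K_n\cup C_1\cup\dots\cup C_{4k}$ does not depend on $n$.

We use the following form of Thurston's hyperbolic Dehn surgery theorem (\cite{Thu1}; see also \cite{BP}). Suppose that some cusps of a hyperbolic manifold $X$ of finite volume are filled along a sequence of slopes, and that the slopes go to infinity on each of these cusps. Then the filled manifolds are eventually hyperbolic, and the cores of the filling tori are geodesics whose lengths tend to zero. All other primitive closed geodesics are longer than a constant $\varepsilon(X)>0$.

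We also need a partial converse. Call two components of a link \emph{parallel} if their preferred longitudes cobound an annulus in the exterior of the link.

\begin{lemma}\label{converse}
Let $X$ be the exterior of a link $J\cup E_1\cup\dots\cup E_r$ with $r\geq 1$. Assume that $\lk(E_a,J)=\pm2$ for all $a$, that $\lk(E_a,E_{a'})=0$ for $a\neq a'$, and that no two of the $E_a$ are parallel. Let $X_\nu$ be obtained by filling each $\partial N(E_a)$ along the slope $-1/m_{a,\nu}$, where $m_{a,\nu}\to\infty$ for every $a$. If every $X_\nu$ is hyperbolic, then so is $X$.
\end{lemma}

\begin{proof}
Let $\lambda_a$ be the preferred longitude of $E_a$. We first note that $\lambda_a$ is not isotopic in $X$ to a curve on $\partial N(J)$. Such a curve would have linking number zero with $E_a$, so it would be a meridian of $J$ or inessential on $\partial N(J)$. Its linking number with $J$ would then not be $\pm 2$. In particular, $X$ is not $T^2\times I$.

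The linking numbers also show that $X$ is irreducible. By \cite{JaSh} and \cite{Thu2}, a family of incompressible tori cuts $X$ into hyperbolic and Seifert fibered pieces, none of which is a solid torus or $T^2\times I$. Each of these tori separates. Let $P$ be the piece that contains $\partial N(J)$. We claim that for $\nu$ large, every piece remains irreducible with incompressible boundary after filling, and that $P$ does not become $T^2\times I$. For hyperbolic pieces, this follows from the Dehn surgery theorem.

Let $S$ be a Seifert fibered piece. Since $S$ lies in $S^3$, its base is planar. The number of boundary tori plus the number of singular fibers is therefore at least three. Suppose first that $S$ contains no torus $\partial N(E_a)$ on which the fiber is $\lambda_a$. Then the intersection number of each filling slope with the fiber tends to infinity, so each filled torus is replaced by a singular fiber. The sum above does not change and at least one boundary torus remains, so the claim holds for $S$.

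Suppose instead that the fiber of $S$ is $\lambda_a$ on some boundary torus $\partial N(E_a)$. By the first paragraph, $S\neq P$. If $S$ contained another torus $\partial N(E_{a'})$, the fiber on it would have linking number zero with $E_{a'}$. It would then be $\lambda_{a'}$, and $E_a$ and $E_{a'}$ would be parallel. So there is no such torus.

Nor does this $S$ have a singular fiber $\xi$. If it did, a regular fiber $f$ near $\xi$ would be a $(p,q)$-cable of $\xi$ with $p\geq2$, and hence $q\neq0$. Since $f$ is isotopic to $\lambda_a$ in the complement of $\xi$, we would have
\[
0=\lk(f,E_a)=p\,\lk(\xi,E_a)\qquad\text{and}\qquad q=\lk(f,\xi)=\lk(E_a,\xi),
\]
which is impossible. Hence at least two boundary tori of $S$ are left unfilled. The filling slope is not the fiber, so the filled piece is Seifert fibered with at least two boundary tori. This proves the claim.

It follows that the decomposing tori remain incompressible in $X_\nu$. Suppose that one of them is adjacent to $P$. As $X_\nu$ is hyperbolic, this torus is parallel to $\partial N(J)$. No other decomposing torus can be adjacent to $P$, since it would be an incompressible torus in the product region that fails to separate its two ends. So $P$ has become $T^2\times I$, contrary to the claim. Therefore $X=P$. If $X$ were Seifert fibered, then so would be $X_\nu$ for $\nu$ large. Thus $X$ is hyperbolic.
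\end{proof}

\begin{lemma}\label{hyperbolic}
The manifold $M$ is hyperbolic. Hence $K_n$ is hyperbolic for $n$ large.
\end{lemma}

\begin{proof}
We first show that the knot $G_m$ is hyperbolic for every even $m\geq2$. The diagram that uses $T_+$ is positive, with $m+8$ crossings and five Seifert circles. Seifert's algorithm gives a surface of minimal genus for a positive diagram \cite{Cr}, so $2g(G_m)=m+4$. The reduced Burau representation at $-1$ sends $\s_1$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\s_2$ to $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. It sends the braid \eqref{braid} to
\[
\begin{pmatrix}-4&-1\\5&1\end{pmatrix}\begin{pmatrix}1&m\\0&1\end{pmatrix},
\]
which has trace $5m-3$. Hence $\det(G_m)=|2-(5m-3)|=5(m-1)$.

If $G_m$ is not hyperbolic, then it is a torus knot or a satellite \cite{Thu2}. Its braid index, and so its bridge number, is at most three. It is not a $(3,q)$-torus knot, since those have determinant $1$ or $3$. A satellite with bridge number at most three is composite \cite{Sch}, and braid index minus one is additive under composition \cite{BiM}. So $G_m$ would be the composition of a $(2,\pm p)$-torus knot and a $(2,\pm q)$-torus knot, with $p$ and $q$ odd and positive, and one of them possibly equal to $1$. The determinant and genus give $pq=5(m-1)$ and $p+q=m+6$. Then $(p-5)(q-5)=-10$, which is impossible because the left side is divisible by four.

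By Lemma \ref{converse} with $r=1$, the link formed by $G_2$ and the crossing circle of its twist region $\s_1^2$ is hyperbolic.

Next, take $n\geq1$, erase the copies of $T$ from \eqref{knot}, and close up. The maximal twist regions of the resulting diagram are the boxes. No two faces share more than one edge, so the diagram is prime. Each box is determined by the pair of faces to its left and right, so the diagram is twist-reduced. Adding a crossing circle to every twist region of a prime, twist-reduced diagram with at least two twist regions yields a hyperbolic link (\cite{Ad2}; see also \cite{Pu}).

Finally, by \cite{Ad1}, one can cut two hyperbolic link complements along crossing disks and glue them to each other, and the resulting belted sum is hyperbolic. Taking the belted sum with the augmented $G_2$ inserts a copy of $T$ next to the chosen disk, up to a full twist that does not affect the exterior. Doing this at $k$ of the crossing circles produces $M$. The last statement follows from the Dehn surgery theorem.
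\end{proof}

\begin{thm}\label{circles}
Let $n$ be sufficiently large, and let $D$ be any minimal diagram of $K_n$. Then there is an orientation-preserving homeomorphism of $S^3$ that takes $K_n$ to the knot drawn by $D$, and takes $C_1,\dots,C_{4k}$ to the crossing circles of disjoint positive twist regions of $D$.
\end{thm}

\begin{proof}
Suppose not. Then there are minimal diagrams $D_\nu$ of $K_{n_\nu}$, with $n_\nu\to\infty$, for which the conclusion fails. Let $J_\nu$ be the knot drawn by $D_\nu$. By Theorem \ref{bounded}, after passing to a subsequence, the $D_\nu$ differ only in the lengths of a fixed collection of twist regions. We may assume that each length is either constant, or has constant parity and tends to infinity. At least one length tends to infinity. Every region whose length does so is positive, because the number of negative crossings is bounded.

Let $E_1,\dots,E_r$ be the crossing circles of these regions. Then $J_\nu$ is obtained from a fixed knot $J$ by $-1/m_{a,\nu}$ surgeries on the $E_a$, with every $m_{a,\nu}\to\infty$. The $E_a$ form an unlink. The regions are coherently oriented, so $\lk(E_a,J)=\pm2$.

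Suppose that $E_a$ and $E_{a'}$ are parallel. Twisting along the annulus between them is a homeomorphism of the link exterior. It takes the pair of slopes $(-1/m_{a,\nu},-1/m_{a',\nu})$ to $(-1/(m_{a,\nu}+m_{a',\nu}),\infty)$ and fixes the other boundary tori. So we may discard $E_{a'}$ and add its twisting to that of $E_a$. We repeat this until no two of the remaining circles are parallel, and let $X$ be the exterior of $J$ and the remaining circles.

The exterior of $J_\nu$ is now a filling of $X$ along slopes as in Lemma \ref{converse}. The cores of the filling tori are the remaining circles, regarded as crossing circles in $D_\nu$. The knot $J_\nu$ is hyperbolic for $\nu$ large by Lemma \ref{hyperbolic}, so $X$ is hyperbolic by Lemma \ref{converse}.

Let $\varepsilon$ be the smaller of $\varepsilon(X)$ and $\varepsilon(M)$. For $\nu$ large, the primitive closed geodesics shorter than $\varepsilon$ in the complement of $J_\nu$ are exactly the remaining circles $E_a$. In the complement of $K_{n_\nu}$, they are exactly the circles $C_i$. An isotopy from $K_{n_\nu}$ to $J_\nu$ induces a homeomorphism between these complements. By Mostow--Prasad rigidity and \cite{Wa}, it is isotopic to an isometry, which must take the one family of geodesics to the other. So the conclusion holds for $D_\nu$, a contradiction.
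\end{proof}

We would like to delete one crossing from each twist region of $D$ that corresponds to a box in the first row, and so obtain a diagram of $L_n$. However, a half twist depends on the crossing disk and not only on its boundary. The next lemma shows that this ambiguity is harmless.

\begin{lemma}\label{delete}
Let $n$ be sufficiently large, and let $D$ be any minimal diagram of $K_n$. By deleting $2k$ positive crossings from twist regions of $D$, one can obtain a diagram of a link $L'$ with $2k+1$ components such that corresponding two-component sublinks of $L'$ and $L_n$ have the same linking number and the same bracket span.
\end{lemma}

\begin{proof}
Pull the crossing disks of $D$ back by the homeomorphism of Theorem \ref{circles}. This gives disjoint disks $\Delta_1',\dots,\Delta_{4k}'$ with $\partial\Delta_i'=C_i$, each meeting $K_n$ twice. The link $L_n$ is obtained from $K_n$ by a left-handed half twist along $\Delta_i$ for every box $i$ in the first row. Let $L'$ be obtained by using the $\Delta_i'$ instead. Then $L'$ has a diagram of the required form.

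The disks $\Delta_i$ and $\Delta_i'$ define thrice-punctured spheres in $M$. By \cite{Ad1}, each is isotopic to an embedded totally geodesic surface. In any one cusp, all of these surfaces have the same slope, so two distinct ones do not meet far out in the cusps. Their intersection then consists of simple closed geodesics, and a thrice-punctured sphere has none. So after an isotopy of the family $\{\Delta_i'\}$, each $\Delta_i'$ either equals $\Delta_i$ or has interior disjoint from all of the $\Delta_l$.

Suppose that $i$ is the $\s_j$-box of the first row and that $\Delta_i'\neq\Delta_i$. Then $\Sigma_i=\Delta_i\cup\Delta_i'$ is a sphere that misses every other disk $\Delta_l$. It meets $L_n$ in four points. The two on $\Delta_i$ lie on components $j$ and $j+1$. Each component meets a sphere an even number of times, so the two points on $\Delta_i'$ also lie on components $j$ and $j+1$. Every other component lies entirely on one side of $\Sigma_i$.

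We claim that all the disks $\Delta_l$ with $l\neq i$ lie on the same side of $\Sigma_i$. If $j>1$, the disks of both $\s_{j-1}$-boxes lie on the side that contains component $j-1$. Starting from box $i$, component $j$ passes through a $\s_{j-1}$-box, the second $\s_j$-box and the other $\s_{j-1}$-box, in that order. It crosses $\Sigma_i$ only once along the way, so these three disks lie on the same side. If $j<2k$, the same argument applied to component $j+1$ puts the disks of both $\s_{j+1}$-boxes on the side of the second $\s_j$-box. All the remaining components and disks are joined to these without crossing $\Sigma_i$. This proves the claim.

Let $R_i$ be the ball on the other side of $\Sigma_i$. It meets $L_n$ in just two arcs from $\Delta_i$ to $\Delta_i'$, one on component $j$ and one on component $j+1$. Both arcs are unknotted, because the components are. The balls $R_i$ are pairwise disjoint, as their boundaries are disjoint and none contains the boundary of another.

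Moving a half twist from $\Delta_i$ to $\Delta_i'$ rotates $R_i$ through the angle $\pi$ about the axis joining the two disks. So $L'$ is obtained from $L_n$ by rotating each of the balls $R_i$. On the sublink formed by components $j$ and $j+1$, the rotation of $R_i$ is a mutation that respects orientations, and it preserves the linking number and the bracket span. Any other two-component sublink meets $R_i$ in at most one unknotted arc, so its link type does not change.
\end{proof}

\section{The writhes of the minimal diagrams}

We can now count the crossings of a minimal diagram one sublink at a time.

\begin{thm}\label{main}
Let $k\geq1$. For all sufficiently large $n$, the knot $K_n$ is hyperbolic and has crossing number $c=8kn+11k$, and the set of writhes of its minimal diagrams is exactly
\[
\{c,\ c-2,\ \dots,\ c-2k\}.
\]
\end{thm}

\begin{proof}
The knot is hyperbolic by Lemma \ref{hyperbolic}. Let $D$ be a minimal diagram, and let $D'$ be the diagram of $L'$ given by Lemma \ref{delete}, so that $c(D)=c(D')+2k$.

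For each of the $k$ even values of $j$, components $j$ and $j+1$ have linking number $2n$, so they cross each other at least $4n$ times in $D'$. For each of the $k$ odd values of $j$, they form a link with the linking number and bracket span of $G_{4n+1}$. By Lemma \ref{extra}, the subdiagram that they form has at least $4n+9$ crossings, counting self-crossings. The pairs $\{j,j+1\}$ with $j$ odd are disjoint, so no crossing has been counted twice. Hence
\[
c(D)\ \geq\ 4nk+(4n+9)k+2k\ =\ 8kn+11k .
\]
By Lemma \ref{upper}, equality holds. The diagrams of that lemma are therefore minimal, and they realize each of the listed writhes.

Equality also means that each count above is exact and that $D'$ has no other crossings. For $j$ even, the $4n$ crossings between components $j$ and $j+1$ must all be positive. For $j$ odd, the number of crossings between the two components is even and at least $4n+8$. So there are exactly $4n+8$ of them, all positive, and there is one self-crossing. The $2k$ deleted crossings are positive as well. Thus $D$ has at most $k$ negative crossings, and its writhe is in the list.
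\end{proof}

\begin{corollary}
For every $k\geq1$, there are infinitely many hyperbolic knots $K$ with $\wv(K)=k$ and $\scv(K)\geq2k$. In particular, neither variation is bounded.
\end{corollary}

\begin{proof}
The knots of Theorem \ref{main} have distinct crossing numbers. By Lemma \ref{upper}, each has minimal diagrams with $3k+1$ and with $5k+1$ Seifert circles.
\end{proof}

Let $c_+(K)$ and $c_-(K)$ be the least numbers of positive and of negative crossings in any diagram of $K$. Clearly $c_+(K)+c_-(K)\leq c(K)$. The gap can be arbitrarily large.

\begin{corollary}
For every $k\geq1$, there are infinitely many positive hyperbolic knots $K$ that satisfy $c_+(K)+c_-(K)\leq c(K)-k$.
\end{corollary}

\begin{proof}
Taking $i=0$ and $i=k$ in Lemma \ref{upper} gives $c_-(K_n)=0$ and $c_+(K_n)\leq c(K_n)-k$ for $n$ large.
\end{proof}

Closed braid diagrams of a knot with the least possible number of strands all have the same writhe (\cite{DP}, \cite{LM}). In contrast, the writhe of diagrams with the least possible number of crossings can vary linearly with the braid index $b(K)$.

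\begin{corollary}
There are hyperbolic knots $K$ with $\wv(K)$ arbitrarily large and $\wv(K)\geq (b(K)-1)/3$.
\end{corollary}

\begin{proof}
The braid index is at most the number of Seifert circles in any diagram \cite{Ya}. So $b(K_n)\leq 3k+1$ by Lemma \ref{upper}, while $\wv(K_n)=k$ for $n$ large.
\end{proof}

Our argument does not say how large $n$ must be in terms of $k$. In particular, it leaves open the expectation expressed in \cite{Ito} that $\wv(K)$ and $\scv(K)$ are always small compared with $c(K)$.

\end{document}
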